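\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\cc{{\mathbb C}}
\def\nn{{\mathbb N}}
\def\cb{{\mathcal B}}
\def\cm{{\mathcal M}}
\def\co{{\mathcal O}}
\def\cs{{\mathcal S}}
\def\cq{{\mathcal Q}}
\def\cp{{\mathcal P}}
\def\cg{{\mathcal G}}
\def\ca{{\mathcal A}}
\def\ch{{\mathcal H}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\fz{\infty}
\def\wz{\widetilde}
\def\loc{{\rm loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Commutators between Two Weighted Morrey Spaces:\\
Boundedness and Compactness for All Exponents
\footnotetext{{\it Mathematics Subject Classification}: Primary 42B20;
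Secondary 42B35, 47B47, 30C62.\endgraf
{\it Key words and phrases}. Beurling-Ahlfors transform, commutator, weighted
Morrey space, Hausdorff content, essential norm, Beltrami equation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract:}\ Let $p,q\in(1,\fz)$, $\kappa,\lambda\in[0,1)$,
$w\in A_p(\rn)$ and $v\in A_q(\rn)$, with no relation among them, and let $T$
be the Beurling-Ahlfors transform or any other non-degenerate
Calder\'on-Zygmund operator. For every complex-valued $b\in L^1_\loc(\rn)$, we
determine, up to constants, the norm and the essential norm of
$[b,T]:L^{p,\kappa}_w(\rn)\to L^{q,\lambda}_v(\rn)$. The same formulae hold for
all weights for which the Riesz transforms are bounded on the two spaces. They
measure a sharp maximal function of $b$ against a weighted Hausdorff content.
The natural analogue of Bloom's condition turns out to be insufficient.
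We also solve Beltrami equations in these spaces for coefficients near
${\rm CMO}(\cc)$, without any support condition.
\end{minipage}
\end{center}

\section{Introduction and statement of main results}

For a Calder\'on-Zygmund operator $T$ on $\rn$ and $b\in L^1_\loc(\rn)$, write
$[b,T]f:=bTf-T(bf)$. By the work of Coifman, Rochberg and Weiss \cite{CRW},
Janson \cite{Ja} and Uchiyama \cite{Uc}, boundedness of this operator on
$L^p(\rn)$ corresponds to $b\in{\rm BMO}(\rn)$, and compactness to
$b\in{\rm CMO}(\rn)$, the closure of $C_c^\fz(\rn)$ in ${\rm BMO}(\rn)$.
For Morrey spaces, see \cite{DR,CDW,KS}. Tao, Yang and Yang \cite{TYY} obtained
both characterizations for the Beurling-Ahlfors transform
$$\cb f(z):=-\frac1\pi\,{\rm p.\,v.}\int_\cc\frac{f(u)}{(z-u)^2}\,du$$
on one weighted Morrey space $L^{p,\kappa}_w(\cc)$ with $w\in A_p(\cc)$, the
necessity being proved for real-valued $b$, and applied them to Beltrami
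equations. Later results for ball Banach function spaces \cite{TYYZ}, and the
related results of \cite{LoN,Ma}, also concern commutators acting from a space
to itself.

Between two different Lebesgue spaces, the theory is complete for Muckenhoupt
weights. Boundedness from $L^p_w$ to $L^q_v$ is characterized in
\cite{Bl,HLW,LOR,Hy} for $p=q$, by Hyt\"onen, Oikari and Sinko \cite{HOS} for
$p<q$, and by H\"anninen, Lorist and Sinko \cite{HLS} for $q<p$. Compactness is
characterized in \cite{LL,HOS,HLTY} and, in the last remaining case, by
H\"anninen and Oikari \cite{HO}; see \cite{LLSW} for essential norms when $p=q$.
Between two different Morrey spaces, the results known to us either give
sufficient conditions or tie the parameters to each other, as in
\cite{Sh,Wa}.

In this article, we characterize both properties between two unrelated
weighted Morrey spaces. We begin with the notions needed to state the results.
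Cubes are open and have sides parallel to the axes, $\ell(Q)$ is the
side-length of $Q$, and $Q(x,t)$ has center $x$ and side-length $2t$. Let
$$\av f_Q:=\frac1{|Q|}\int_Qf,\qquad \co(b;Q):=\av{|b-\av b_Q|}_Q,\qquad
\rho(x):=(1+|x|)^{-n},$$
and let $\cm$ be the Hardy-Littlewood maximal operator. A weight is a locally
integrable function that is positive almost everywhere.

\begin{defn}
Let $p\in(1,\fz)$, $\kappa\in[0,1)$ and $w$ be a weight. The \emph{weighted
Morrey space} $X=L^{p,\kappa}_w(\rn)$ consists of the measurable $f$ with
$$\|f\|_X:=\sup_Q\left[\frac1{w(Q)^\kappa}\int_Q|f|^pw\right]^{1/p}<\fz.$$
Its associate space $X'$ has the norm
$\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int|fg|$. We call $X$ \emph{admissible} if $\cm$
is bounded on both $X$ and $X'$.
\end{defn}

Thus $\kappa=0$ gives $L^p_w(\rn)$. A theorem of Rutsky \cite{Ru} (see
\cite[Theorem 1.2]{Ni}) says that $X$ is admissible if and only if all Riesz
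transforms are bounded in the norm of $X$ on $L^\fz_c(\rn)$, the bounded
functions with compact support. In particular, by \cite{KS}, \emph{$X$ is
admissible whenever $w\in A_p(\rn)$}.

A \emph{Calder\'on-Zygmund operator} is an $L^2$-bounded linear operator $T$
whose kernel satisfies, for some $\gamma\in(0,1]$ and all $|x-x'|\le|x-y|/2$,
$$|K(x,y)|\le\frac C{|x-y|^n},\qquad
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C\frac{|x-x'|^\gamma}{|x-y|^{n+\gamma}}.$$
Following \cite{Hy}, we call $T$ \emph{non-degenerate} if there is $c>0$ such
that, for all $y\in\rn$ and $t>0$, some $x$ with $|x-y|\ge t$ satisfies
$|K(x,y)|\ge ct^{-n}$. The operator $\cb$ and each Riesz transform are
examples. If $f\rho\in L^1(\rn)$, we define $Tf$ on each cube $Q$ as
$T(f\chi_{2Q})+\int_{\rn\setminus2Q}K(\cdot,y)f(y)\,dy$. Hence $[b,T]f$ is
defined whenever $(1+|b|)f\rho\in L^1(\rn)$.

Throughout, $p,q\in(1,\fz)$, $\kappa,\lambda\in[0,1)$ and
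$$X:=L^{p,\kappa}_w(\rn),\qquad Y:=L^{q,\lambda}_v(\rn),\qquad s:=\max\{p,q\}.$$

\begin{defn}
The \emph{Hausdorff content} attached to $X$ is
$$\ch(E):=\inf\Big\{\sum_jw(Q_j)^\kappa:\ E\subset\bigcup_jQ_j\Big\}.$$
For measurable $F\ge0$, let
$$\Phi(F):=\left[\int_0^\fz\ch(\{F^q>\tau\})\,d\tau\right]^{1/q}\quad\text{if }p\le q,
\qquad
\Phi(F):=\left[\int_0^\fz t^{q/p}e(F,t)^q\,\frac{dt}t\right]^{1/q}\quad\text{if }q<p.$$
In the second case, $\frac1r:=\frac1q-\frac1p$ and
$e(F,t):=\inf\{\|F\chi_{\rn\setminus E}\|_{L^r_w}:\ E\text{ measurable},\ \ch(E)\le t\}$.
For $b\in L^1_\loc(\rn)$ and a family $\cq$ of cubes, let
$$d_b(Q):=\co(b;Q)\left[\frac{v(Q)}{w(Q)}\right]^{\frac1q}
w(Q)^{-(1-\kappa)(\frac1p-\frac1s)}$$
and
$$\|b\|_{\cq}:=\sup_{{\rm cube}\ R}\ v(R)^{-\lambda/q}\,
\Phi\Big(\sup_{Q\in\cq,\,Q\subset R}d_b(Q)\chi_Q\Big),$$
where an empty supremum is $0$. We write $\|b\|_*$ when $\cq$ consists of all
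cubes.
\end{defn}

Our first result describes boundedness.

\begin{thm}\label{t-bdd}
Let $X$ and $Y$ be admissible, $T$ a non-degenerate Calder\'on-Zygmund operator
and $b\in L^1_\loc(\rn)$ complex-valued. Then
$$\sup\{\|[b,T]f\|_Y:\ f\in L^\fz_c(\rn),\ \|f\|_X\le1\}\sim\|b\|_*.$$
If $\|b\|_*<\fz$, then $[b,T]f$ is defined for every $f\in X$, and
$\|[b,T]\|_{X\to Y}\sim\|b\|_*$.
\end{thm}

For $N\in\nn$, let $\cq_N$ be the family of cubes $Q$ with $\ell(Q)<1/N$ or
$Q\not\subset Q(0,N)$. The \emph{essential norm} $\|\cdot\|_{\rm e}$ is the
distance to the compact operators from $X$ to $Y$.

\begin{thm}\label{t-cpt}
Under the assumptions of Theorem \ref{t-bdd}, if $\|b\|_*<\fz$, then
$$\|[b,T]\|_{\rm e}\sim\lim_{N\to\fz}\|b\|_{\cq_N}.$$
Consequently, $[b,T]:X\to Y$ is compact if and only if $\|b\|_*<\fz$ and this
limit is $0$.
\end{thm}

The upper bounds in both theorems do not use non-degeneracy. When
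$\kappa=\lambda=0$ and the weights are Muckenhoupt weights, one recovers, in a
slightly different form, the Lebesgue space characterizations recalled above.
We do not treat the endpoints $p=1$ and $q=1$, or spaces that are not
admissible.

Bloom's theorem suggests that it should be enough to bound
$$o_b(Q):=\co(b;Q)\frac{\|\chi_Q\|_Y}{\|\chi_Q\|_X}
=\co(b;Q)\frac{v(Q)^{(1-\lambda)/q}}{w(Q)^{(1-\kappa)/p}}$$
on single cubes. The next result shows that this is true in some ranges, but
fails for two weights even when the exponents agree.

\begin{thm}\label{t-cube}
Let $X$, $Y$ and $T$ be as in Theorem \ref{t-bdd}.
\begin{enumerate}
\item[\rm(i)] One always has $\sup_{Q\in\cq}o_b(Q)\ls\|b\|_\cq$. The reverse
inequality holds if $v=w$ and $\frac{1-\lambda}q\le\frac{1-\kappa}s$, and also
if $\kappa=0$ and $p\le q$.
\item[\rm(ii)] Let $p=q$, $\kappa=\lambda\in(0,1)$ and $w\equiv1$. There exist
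$v\in A_1(\rn)$ and $b\in L^1_\loc(\rn)$ such that $\sup_Qo_b(Q)<\fz$ but
$[b,T]$ is not bounded from $X$ to $Y$.
\item[\rm(iii)] Let $v\equiv w\equiv1$ and
$\beta:=n\big[\frac{1-\kappa}p-\frac{1-\max\{\kappa,\lambda\}}q\big]$. Then
$[b,T]:X\to Y$ is bounded for some non-constant $b$ if and only if $\beta\le1$,
and compact for some non-constant $b$ if and only if $\beta<1$.
\end{enumerate}
\end{thm}

If $X=Y$, then $o_b(Q)=\co(b;Q)$. By (i) and Uchiyama's description of
${\rm CMO}(\rn)$ \cite[p.\,166]{Uc}, the two main theorems then say that
\begin{equation}\label{e-diag}
\|[b,T]\|_{X\to X}\sim\|b\|_{{\rm BMO}(\rn)},\qquad
[b,T]\text{ is compact on }X\iff b\in{\rm CMO}(\rn).
\end{equation}
For $T=\cb$, $w\in A_p(\cc)$ and real-valued $b$, these are the
characterizations of \cite{TYY}.

We also strengthen the application in \cite{TYY}. There the coefficient lies in
${\rm CMO}(\cc)$ and has compact support, and the datum lies in some Lebesgue
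space as well as in $X$.

\begin{thm}\label{t-bel}
Let $X=L^{p,\kappa}_w(\cc)$ be admissible and $k\in(0,1)$. There is
$\varepsilon>0$, depending only on $X$ and $k$, with the following property. If
$\|b\|_{L^\fz(\cc)}\le k$ and
${\rm dist}_{{\rm BMO}(\cc)}(b,{\rm CMO}(\cc))<\varepsilon$, then $Id-b\cb$ is
invertible on $X$. For every $g\in X$, the equation
$\bar\partial f-b\,\partial f=g$ then has a solution $f\in W^{1,1}_\loc(\cc)$
with $|Df|:=|\partial f|+|\bar\partial f|\in X$. It is unique modulo constants,
and $\||Df|\|_X\le C\|g\|_X$ with $C$ independent of $g$.
\end{thm}

The article is arranged as follows. Section \ref{s2} proves Theorem
\ref{t-bdd}. The passage from commutators to sparse sums uses the domination
theorem of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR} and the random signs of
Hyt\"onen \cite{Hy}, as in \cite{HLS}. The main step is Proposition
\ref{p-sparse}, which evaluates these sums between Morrey spaces. The link
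between Morrey spaces and Hausdorff content goes back to the duality theory in
\cite{AX}. Section \ref{s3} proves Theorem \ref{t-cpt}, Section \ref{s4} proves
Theorem \ref{t-cube}, and Section \ref{s5} proves Theorem \ref{t-bel}.

We write $f\ls g$ if $f\le Cg$, and $f\sim g$ if $f\ls g\ls f$. Unless otherwise
indicated, $C$ depends only on $n$, $T$, $X$, $Y$ and the sparseness and
dilation constants involved. The cube $AQ$ is concentric with $Q$ and has
side-length $A\ell(Q)$.

\section{Boundedness characterization}\label{s2}

From now on, $X$ and $Y$ are admissible. Both have the Fatou property, so
$X''=X$ and $Y''=Y$ by the Lorentz-Luxemburg theorem. Directly from the
definitions, for measurable $E$,
\begin{equation}\label{e-basic}
\|\chi_E\|_X\le w(E)^{\frac{1-\kappa}p},\qquad
\|\chi_Q\|_X=w(Q)^{\frac{1-\kappa}p},\qquad
\int_E|f|^pw\le\|f\|_X^p\,\ch(E).
\end{equation}

\subsection{Sparse sums and Hausdorff content}

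A countable family $\cs$ of cubes, possibly with repetitions, is
\emph{$\Lambda$-sparse} if there are measurable $E_Q\subset Q$ with
$|Q|\le\Lambda|E_Q|$ and $\sum_{Q\in\cs}\chi_{E_Q}\le\Lambda$. Finite unions of
sparse families are sparse, and so is $5\cs:=\{5Q:Q\in\cs\}$. Let
$$\ca_\cs f:=\sum_{Q\in\cs}\av{|f|}_Q\chi_Q,\qquad
\ca_{\cs,b}f:=\sum_{Q\in\cs}\co(b;Q)\av{|f|}_Q\chi_Q.$$
The following lemma applies equally to $Y$.

\begin{lem}\label{l-basic}
Let $\cs$ be sparse, $a_Q\ge0$, $A\ge1$ and $Z\in\{X,X'\}$.
\begin{enumerate}
\item[\rm(i)] $\av{|f|}_Q\ls w(Q)^{(\kappa-1)/p}\|f\|_X$, and
$(|E|/|Q|)^{p/(1-\kappa)}w(Q)\ls w(E)$ for $E\subset Q$. In particular, $w$ is
doubling. Moreover, $\rho\in X\cap X'$.
\item[\rm(ii)] $\ca_\cs$ is bounded on $Z$, and
$\|\sum_\cs a_Q\chi_{AQ}\|_Z\ls\|\sum_\cs a_Q\chi_Q\|_Z$.
\item[\rm(iii)] $\displaystyle\Big\|\sum_{Q\in\cs}a_Q\chi_Q\Big\|_X^p\sim
\sup_Rw(R)^{-\kappa}\sum_{Q\in\cs,\,Q\subset R}a_Q^pw(Q)$.
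\end{enumerate}
\end{lem}

\begin{proof}
The first two claims of (i) follow from $\av{|f|}_Q\chi_Q\le\cm f$ and
\eqref{e-basic}. Hence $\chi_Q\in X\cap X'$, and it remains to note that
$\rho\ls\cm\chi_{Q(0,1)}$.

Let $h:=\sum_\cs a_Q\chi_{E_Q}$. For $g\ge0$, sparseness gives
$$\int g\,\ca_\cs f\ls\int\cm f\,\cm g,\qquad
\int g\sum_\cs a_Q\chi_{AQ}\ls\int h\,\cm g.$$
By duality, $\ca_\cs$ is bounded on $Z$ and
$\|\sum_\cs a_Q\chi_{AQ}\|_Z\ls\|h\|_Z$. This proves (ii).

In (iii), the lower bound is immediate. Let $D$ be the supremum and fix a cube
$R$. We have $h^p\ls\sum_\cs a_Q^p\chi_{E_Q}$. The cubes meeting $R$ with
$\ell(Q)\le\ell(R)$ lie in $3R$, so they contribute at most $CDw(3R)^\kappa$ to
$\int_Rh^pw$. Any larger cube meeting $R$ has $R\subset3Q$, whence
$a_Q^p\le Dw(Q)^{\kappa-1}\ls Dw(R)^{\kappa-1}$. By the bounded overlap of the
$E_Q$, these cubes contribute at most $CDw(R)^\kappa$. So $\|h\|_X^p\ls D$.
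\end{proof}

Call a family $\cp$ \emph{packed} if
$\sum_{Q\in\cp,\,Q\subset R}w(Q)^\kappa\le2w(R)^\kappa$ for every cube $R$. By
Lemma \ref{l-basic}(iii),
\begin{equation}\label{e-pack}
\Big\|\sum_{Q\in\cp}w(Q)^{\frac{\kappa-1}p}\chi_Q\Big\|_X\ls1
\quad\text{if $\cp$ is packed and sparse.}
\end{equation}
The next lemma is a version of Melnikov's covering argument; see \cite{OV}.

\begin{lem}\label{l-pack}
Let $Q_1,Q_2,\ldots$ be finitely or countably many cubes inside a cube $R_0$.
There is a packed subfamily $\cp$ such that, for every $m\in\nn\cup\{\fz\}$,
$$\ch\Big(\bigcup_{i\le m}5Q_i\Big)\ls\sum_{i\le m,\,Q_i\in\cp}w(Q_i)^\kappa.$$
\end{lem}

\begin{proof}
Examine the cubes in order, and add $Q_i$ to $\cp$ whenever the resulting family
is packed. For each $i$, there is a cube $R_i\supset Q_i$ with
$$w(R_i)^\kappa\le\sum_{j\le i,\,Q_j\in\cp,\,Q_j\subset R_i}w(Q_j)^\kappa.$$
Indeed, take $R_i:=Q_i$ if $Q_i\in\cp$, and otherwise a cube on which adding
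$Q_i$ violates the packing condition. If $\ell(R_i)>\ell(R_0)$ for some
$i\le m$, then $7R_i\supset5R_0$ and doubling concludes the proof. Otherwise,
the Vitali covering lemma gives a disjoint subfamily of $\{R_i\}_{i\le m}$ whose
$25$-fold dilates cover $\bigcup_{i\le m}5Q_i$. Sum the displayed inequality
over this subfamily and use doubling.
\end{proof}

\begin{lem}\label{l-dens}
Let $U$ be the union of a family $\cg$ of cubes inside a fixed cube. Let $E_j$
be measurable sets such that each $Q\in\cg$ satisfies $|Q\cap E_j|\ge|Q|/5$ for
all sufficiently large $j$, depending on $Q$. Then
$$w(U)\ls\liminf_{j\to\fz}w(E_j)\quad\text{and}\quad
\ch(U)\ls\liminf_{j\to\fz}\ch(E_j).$$
\end{lem}

\begin{proof}
Choose disjoint $Q_i\in\cg$ with $U\subset\bigcup_i5Q_i$. By Lemma
\ref{l-basic}(i), $w(Q_i)\ls w(Q_i\cap E_j)$ for large $j$, which gives the
first estimate. Take $\cp\subset\{Q_i\}$ from Lemma \ref{l-pack}. For finite
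$\cp'\subset\cp$, let $f:=\sum_{\cp'}w(Q)^{(\kappa-1)/p}\chi_Q$. By
\eqref{e-basic} and \eqref{e-pack}, for large $j$,
$$\sum_{Q\in\cp'}w(Q)^\kappa\ls\int_{E_j}f^pw\ls\ch(E_j).$$
Letting $j\to\fz$ and then exhausting $\cp$ gives the second estimate.
\end{proof}

Write $F_\cg:=\sup_{Q\in\cg}d_b(Q)\chi_Q$. We now reduce to finite sparse
families by a selection of C\'ordoba-Fefferman type \cite{CF}.

\begin{lem}\label{l-fin}
If $\cg$ is a family of cubes inside a fixed cube, then
$\Phi(F_\cg)\ls\sup\Phi(F_\cs)$, where $\cs$ runs over the finite $2$-sparse
subfamilies of $\cg$.
\end{lem}

\begin{proof}
Let $F:=F_\cg$. By Lindel\"of's theorem, applied to $\{F>\tau\}$ for rational
$\tau$, we may assume that $\cg=\{Q_1,Q_2,\ldots\}$. Examine $Q_1,\ldots,Q_j$ in
order of non-increasing $d_b(Q)$, and keep a cube if less than half of its
measure is covered by the cubes already kept. This produces a $2$-sparse family
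$\cs_j$. With $F_j:=F_{\cs_j}$,
\begin{equation}\label{e-half}
|Q_i\cap\{F_j\ge d_b(Q_i)\}|\ge|Q_i|/2\qquad\text{for all }i\le j.
\end{equation}
If $p\le q$, Lemma \ref{l-dens} gives
$\ch(\{F>\tau\})\ls\liminf_j\ch(\{F_j>\tau\})$ for $\tau>0$, and Fatou's lemma
finishes the proof.

Let $q<p$, $t>0$ and $L>\liminf_je(F_j,t)$. Along a subsequence, there are sets
$E_j$ with $\ch(E_j)\le t$ and $\|F_j\chi_{\rn\setminus E_j}\|_{L^r_w}\le L$,
such that $\lim_j|Q\cap E_j|$ exists for each $Q\in\cg$. Let $E$ be the union
of the cubes for which this limit exceeds $|Q|/4$. Lemma \ref{l-dens} gives
$\ch(E)\le C_0t$. By \eqref{e-half}, each remaining cube with $d_b(Q)>\tau$
satisfies $|(Q\cap\{F_j>\tau\})\setminus E_j|\ge|Q|/5$ for large $j$. Another
use of Lemma \ref{l-dens} gives
$$w(\{F>\tau\}\setminus E)\ls\liminf_jw(\{F_j>\tau\}\setminus E_j).$$
Integrating against $\tau^{r-1}d\tau$, we get
$\|F\chi_{\rn\setminus E}\|_{L^r_w}\ls L$. Thus
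$e(F,C_0t)\ls\liminf_je(F_j,t)$, and we apply Fatou's lemma in $t$.
\end{proof}

\begin{prop}\label{p-sparse}
Let $\cq$ be any family of cubes.
\begin{enumerate}
\item[\rm(i)] If $\cs\subset\cq$ is sparse, then
$\|\ca_{\cs,b}f\|_Y\ls\|b\|_\cq\|f\|_X$.
\item[\rm(ii)] $\|b\|_\cq\ls\sup\|\sum_{Q\in\cs}a_Q\co(b;Q)\chi_Q\|_Y$, where
the supremum is over finite $2$-sparse $\cs\subset\cq$ and $a_Q\ge0$ with
$\|\sum_{Q\in\cs}a_Q\chi_Q\|_X\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\|f\|_X\le1$ and $\|b\|_\cq<\fz$. Fix a cube $R$ and let
$F:=F_{\{Q\in\cq:\,Q\subset R\}}$. By Lemma \ref{l-basic}(i),
$$\co(b;Q)^q\av{|f|}_Q^qv(Q)\ls d_b(Q)^q\av{|f|}_Q^{pq/s}w(Q)
\ls\int_{E_Q}F^q(\cm f)^{pq/s}w$$
for $Q\in\cs$ with $Q\subset R$. In view of Lemma \ref{l-basic}(iii) for $Y$, it
is enough to prove
\begin{equation}\label{e-mult}
\int F^q(\cm f)^{pq/s}w\ls\Phi(F)^q.
\end{equation}
If $p\le q$, the left side is $\int_0^\fz\int_{\{F^q>\tau\}}(\cm f)^pw\,d\tau$,
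and \eqref{e-basic} applies.

If $q<p$, choose for each $k\in\mathbb Z$ a set $E_k$ with $\ch(E_k)\le2^k$ and
$\|F\chi_{\rn\setminus E_k}\|_{L^r_w}$ as close to $e(F,2^k)$ as we please,
taking $E_k:=R$ when $2^k\ge w(R)^\kappa$. The sets
$G_k:=\bigcup_{j\le k}E_j$ satisfy $\ch(G_k)\le2^{k+1}$. They cover $R$, and
their intersection has measure zero. By the H\"older inequality and
\eqref{e-basic},
$$\int(F\cm f)^qw\le\sum_k\|F\chi_{\rn\setminus E_k}\|_{L^r_w}^q
\Big[\int_{G_{k+1}}(\cm f)^pw\Big]^{q/p}
\ls\sum_k2^{kq/p}\|F\chi_{\rn\setminus E_k}\|_{L^r_w}^q.$$
Since $e(F,\cdot)$ is non-increasing,
$\sum_k2^{kq/p}e(F,2^k)^q\ls\Phi(F)^q$, and \eqref{e-mult} follows.

(ii) By Lemma \ref{l-fin}, it suffices to consider a finite $2$-sparse family
$\cs\subset\cq$ inside a cube $R$, with all $d_b(Q)>0$, and to find $a_Q\ge0$
such that
\begin{equation}\label{e-goal}
\Big\|\sum_\cs a_Q\chi_Q\Big\|_X\ls1,\qquad
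\Phi(F_\cs)^q\ls\sum_\cs a_Q^q\co(b;Q)^qv(Q).
\end{equation}
Indeed, the last sum is at most
$v(R)^\lambda\|\sum_\cs a_Q\co(b;Q)\chi_Q\|_Y^q$.

{\bf Case i)} $p\le q$. List $\cs$ in order of non-increasing $d_b(Q)$ and take
$\cp$ from Lemma \ref{l-pack}. Put $a_Q:=w(Q)^{(\kappa-1)/p}$ for $Q\in\cp$ and
$a_Q:=0$ otherwise. The first condition in \eqref{e-goal} is \eqref{e-pack}.
Since $\ch(\{F_\cs^q>\tau\})\ls\sum_{Q\in\cp,\,d_b(Q)^q>\tau}w(Q)^\kappa$, we
also have
$$\Phi(F_\cs)^q\ls\sum_\cp d_b(Q)^qw(Q)^\kappa=\sum_\cs a_Q^q\co(b;Q)^qv(Q).$$

{\bf Case ii)} $q<p$. Let $\theta:=q/p$, so that $q/r=1-\theta$, and let
$\sigma_Q:=d_b(Q)^rw(Q)$. For each non-empty $\cg\subset\cs$, choose a cube
$R_\cg$ containing all members of $\cg$, with $w(R_\cg)^\kappa$ at most twice
the infimum over such cubes. Consider the finitely many constraints
\begin{equation}\label{e-con}
\sum_{Q\in\cg}\tau_Q\sigma_Q\le w(R_\cg)^\kappa,\qquad\emptyset\ne\cg\subset\cs.
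\end{equation}
Raise all the numbers $\tau_Q$ from $0$ at the same speed, and freeze $\tau_Q$
as soon as $Q$ belongs to some $\cg$ for which \eqref{e-con} is an equality.
This is the progressive filling procedure of max-min fairness \cite{BG}. At the
end, \eqref{e-con} holds, and each $Q$ belongs to a family $\cg_Q$ for which
\eqref{e-con} is an equality and $\tau_P\le\tau_Q$ for all $P\in\cg_Q$.

Put $a_Q:=[\tau_Q\sigma_Q/w(Q)]^{1/p}$. Lemma \ref{l-basic}(iii) and
\eqref{e-con} give the first condition in \eqref{e-goal}. Moreover,
$a_Q^q\co(b;Q)^qv(Q)=\sigma_Q\tau_Q^\theta$. For $k\in\mathbb Z$, let
$$A_k:=\sum_{\tau_Q\le2^k}\tau_Q\sigma_Q,\qquad B_k:=\sum_{\tau_Q>2^k}\sigma_Q.$$
Among the cubes $R_{\cg_Q}$ with $\tau_Q\le2^k$, select disjoint ones whose
triples cover all of them. The corresponding families $\cg_Q$ are disjoint and
consist of cubes $P$ with $\tau_P\le2^k$. Hence
$\ch(\bigcup_{\tau_Q\le2^k}Q)\le C_1A_k$. Removing this union, we see that
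$e(F_\cs,t)^r\le B_k$ for $t\ge C_1A_k$. Now $A_k=0$ for very negative $k$, and
$B_k=0$ for large $k$. Splitting the integral defining $\Phi$ at the points
$C_1A_k$, and using Young's inequality, we obtain
$$\Phi(F_\cs)^q\ls\sum_kA_{k+1}^\theta B_k^{1-\theta}
\le\sum_k\left[2^{k(\theta-1)}A_{k+1}+2^{k\theta}B_k\right]
\ls\sum_\cs\sigma_Q\tau_Q^\theta.$$
The last step sums two geometric series for each $Q$. This proves
\eqref{e-goal}, and hence the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{t-bdd}}

For a family $\cs$ of cubes, let
$$\Gamma_\cs(f,g):=\sum_{Q\in\cs}\frac1{|Q|}\int_Q\int_Q
\big[|b(x)-\av b_Q|+|b(y)-\av b_Q|+\co(b;Q)\big]|f(y)||g(x)|\,dy\,dx.$$
We use two results of \cite{LOR}, valid for all $b\in L^1_\loc(\rn)$. First, by
\cite[Theorem 1.1]{LOR}, for each $f\in L^\fz_c(\rn)$ there is a family $\cs$,
sparse with a dimensional constant, such that, for every measurable $g$,
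\begin{equation}\label{e-dom}
\int|g|\,|[b,T]f|\ls\Gamma_\cs(f,g).
\end{equation}
Second, for each sparse $\cs$ there is a sparse $\wz\cs$ such that, for
$Q\in\cs$ and almost every $x\in Q$,
\begin{equation}\label{e-osc}
|b(x)-\av b_Q|+\co(b;Q)\ls\sum_{P\in\wz\cs,\,P\subset5Q}\co(b;P)\chi_P(x).
\end{equation}
For dyadic sparse families, this is \cite[Lemma 5.1]{LOR}, with
$\wz\cs\supset\cs$ and $P\subset Q$. In general, enclose each $Q$ in a cube
$Q'$ from one of $3^n$ fixed dyadic lattices, with $\ell(Q')\le3\ell(Q)$. In
each lattice, the cubes $Q'$ satisfy the Carleson packing condition, so they are
sparse in the usual dyadic sense \cite{LN}. The left side of \eqref{e-osc} is
bounded by a constant times the same expression for $Q'\subset5Q$, so the dyadic
case applies.

\begin{lem}\label{l-form}
Let $\cs$ be sparse, $f\in X$ and $g\in Y'$. Suppose that $\cq$ contains every
cube $P$ which lies in $5Q$ for some $Q\in\cs$ and satisfies
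$\int_P(|f|+|g|)>0$. Then
$\Gamma_\cs(f,g)\ls\|b\|_\cq\|f\|_X\|g\|_{Y'}$.
\end{lem}

\begin{proof}
Insert \eqref{e-osc} and change the order of summation. Only the cubes of
$\cs':=\wz\cs\cap\cq$ contribute. For every $h$,
$\sum_{Q\in\cs,\,5Q\supset P}\av{|h|}_Q\ls\av{\ca_{5\cs}h}_P$. Therefore,
$$\Gamma_\cs(f,g)\ls\int|g|\,\ca_{\cs',b}(\ca_{5\cs}f)
+\int\ca_{5\cs}g\;\ca_{\cs',b}f.$$
Apply Proposition \ref{p-sparse}(i) and Lemma \ref{l-basic}(ii).
\end{proof}

The lower bound uses a testing estimate due to Hyt\"onen \cite{Hy}; see also
\cite{HOS}. We include a short proof.

\begin{lem}\label{l-test}
If $T$ is non-degenerate, there is $A\ge1$ such that, for each cube $Q$, there
are functions with $|f_Q|,|g_Q|\le\chi_{AQ}$ and
$|Q|\co(b;Q)\ls\int g_Q[b,T]f_Q$.
\end{lem}

\begin{proof}
Let $y_0$ be the center of $Q$ and $t:=L\ell(Q)$. Choose $x_0$ with
$|x_0-y_0|\ge t$ and $|K_0|\ge ct^{-n}$, where $K_0:=K(x_0,y_0)$. The size
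condition gives $|x_0-y_0|\ls t$. Let $\wz Q:=Q+x_0-y_0$. For a large constant
$L$, the two cubes are separated and $|K-K_0|\le|K_0|/6$ on $\wz Q\times Q$. Set
$$I:=\int_{\wz Q}\int_Q|b(x)-b(y)|\,dy\,dx,\quad
J_1:=|Q|\int_Q|b-\av b_{\wz Q}|,\quad J_2:=|Q|\int_{\wz Q}|b-\av b_Q|.$$
Then $|Q|^2\co(b;Q)/2\le J_1\le I\le2J_1+J_2$. Each $J_i$ equals
$|\iint[b(x)-b(y)]f(y)g(x)\,dy\,dx|$ for some $|f|\le\chi_Q$ and
$|g|\le\chi_{\wz Q}$: take one of them to be the characteristic function and
the other a suitable phase. For one of these two pairs,
$$\Big|\int g[b,T]f\Big|\ge|K_0|\Big(\frac I3-\frac I6\Big)\gs|Q|\co(b;Q).$$
Finally, multiply $g$ by a unimodular constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bdd}]
The upper bound on $L^\fz_c(\rn)$ follows from \eqref{e-dom}, Lemma
\ref{l-form} and $Y''=Y$. Suppose $\|b\|_*<\fz$. Lemma \ref{l-form} for
$\cs=\{Q(0,2^k)\}_{k\ge0}$ gives
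\begin{equation}\label{e-rho}
\iint|b(x)-b(y)|\rho(x)\rho(y)|f(y)||g(x)|\,dy\,dx\ls\|b\|_*\|f\|_X\|g\|_{Y'}.
\end{equation}
Taking $f$ or $g$ equal to $\chi_{Q(0,1)}$, and using Lemma \ref{l-basic}(i), we
find that
\begin{equation}\label{e-brho}
(1+|b|)\rho\in X'\cap Y.
\end{equation}
So $[b,T]f$ is defined for each $f\in X$. The truncations
$f_k:=f\chi_{\{|f|\le k\}\cap Q(0,k)}$ satisfy $(1+|b|)\rho(f-f_k)\to0$ in
$L^1(\rn)$. Since $T$ is of weak type $(1,1)$, $[b,T]f_k\to[b,T]f$ locally in
measure. The Fatou property of $Y$ extends the upper bound to all of $X$.

Conversely, suppose that the supremum in the theorem is finite. Let $\cs$ and
$a_Q$ be as in Proposition \ref{p-sparse}(ii). Choose $g\ge0$ with
$\|g\|_{Y'}\le1$ and
$$\Big\|\sum_\cs a_Q\co(b;Q)\chi_Q\Big\|_Y\le2\sum_\cs a_Q\av g_Q|Q|\co(b;Q).$$
With independent random signs $\epsilon_Q$, let
$$f_\epsilon:=\sum_\cs\epsilon_Qa_Qf_Q,\qquad
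g_\epsilon:=\sum_\cs\epsilon_Q\av g_Qg_Q.$$
Lemma \ref{l-basic}(ii) gives $\|f_\epsilon\|_X\ls1$ and
$\|g_\epsilon\|_{Y'}\ls\|\ca_\cs g\|_{Y'}\ls1$. By Lemma \ref{l-test} and the
orthogonality of the signs,
\begin{equation}\label{e-rand}
\Big\|\sum_\cs a_Q\co(b;Q)\chi_Q\Big\|_Y\ls
\mathbb E\int g_\epsilon[b,T]f_\epsilon.
\end{equation}
As $f_\epsilon\in L^\fz_c(\rn)$, Proposition \ref{p-sparse}(ii) yields the lower
bound. This completes the proof of Theorem \ref{t-bdd}.
\end{proof}

\section{Compactness characterization}\label{s3}

In this section, $\|b\|_*<\fz$. The families $\cq_N$ decrease, so the limit in
Theorem \ref{t-cpt} exists. We prove the two estimates separately.

\subsection{Proof of the upper bound in Theorem \ref{t-cpt}}

Smooth symbols need not give bounded commutators, by Theorem \ref{t-cube}(iii).
We therefore split the operator rather than the symbol, in the spirit of
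\cite{LL,HOS}.

\begin{proof}
Fix $N$, and let $\Omega:=Q(0,N)$ and $\delta:=1/(16N)$. Let $\{P_j\}$ be the
standard grid of cubes of side-length $\delta$. Put $G_j:=3P_j$ if
$P_j\subset\Omega$, and $G_j:=3P_j\cap\Omega$ otherwise. Only finitely many
$G_j$ are non-empty. Write $[b,T]=U_1+U_2+V$, where
$$U_1f:=\chi_{\rn\setminus\Omega}[b,T](f\chi_{\rn\setminus\Omega}),\qquad
U_2f:=\sum_j\chi_{G_j}[b,T](f\chi_{P_j}).$$
We show that $V$ is compact and that
$\|U_1\|_{X\to Y}+\|U_2\|_{X\to Y}\ls\|b\|_{\cq_N}$, with a constant independent
of $N$. By the truncation argument following \eqref{e-brho}, it suffices to
estimate $U_1f$ and $U_2f$ for $f\in L^\fz_c(\rn)$.

If $f$ and $g$ vanish on $\Omega$, every cube with $\int_P(|f|+|g|)>0$ belongs
to $\cq_N$. So the bound for $U_1$ follows from \eqref{e-dom} and Lemma
\ref{l-form}.

For $U_2$, let $b_j:=(b-\av b_{3P_j})\chi_{3P_j}$. On $3P_j$ we have
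$[b,T](f\chi_{P_j})=[b_j,T](f\chi_{P_j})$. Apply \eqref{e-dom} to $b_j$,
$f\chi_{P_j}$ and $g\chi_{3P_j}$. Only cubes meeting $P_j$ contribute. Those
with $\ell(Q)\le\delta$ lie in $3P_j$, and their terms do not change when $b_j$
is replaced by $b$. Call this family $\cs_j$. The larger cubes satisfy
$$|\av{b_j}_Q|+\co(b_j;Q)\ls\co(b;3P_j),\qquad\sum|Q|^{-1}\ls\delta^{-n},$$
the latter because, by sparseness, boundedly many of them have side-length in
each interval $(2^k\delta,2^{k+1}\delta]$. Their total contribution is therefore
at most a constant times $\Gamma_{\{3P_j\}}(f,g)$. Consequently,
$$\int|g|\,|U_2f|\ls\Gamma_\cs(f,g),\qquad
\cs:=\bigcup_{j:\,G_j\ne\emptyset}(\cs_j\cup\{3P_j\}).$$
The cubes $3P_j$ have bounded overlap, so $\cs$ is sparse with a dimensional
constant. If $P\subset5Q$ with $Q\in\cs$, then $\ell(P)\le15\delta<1/N$. Lemma
\ref{l-form} now gives the bound for $U_2$.

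The operator $V$ has kernel $[b(x)-b(y)]K(x,y)\chi_D(x,y)$. Here $D$ is, up to a
null set, a finite disjoint union of sets $P_j\times W$ and $W\times P_j$, with
$P_j\subset\Omega$ and $W\subset\rn\setminus3P_j$. On each of them, divide $P_j$
into cubes of small side-length $\eta$, and freeze the $P_j$-variable of $K$ at
the centers of these cubes. By the size condition and \eqref{e-brho}, the
resulting operator is bounded from $X$ to $Y$ and has finite rank. By the
smoothness condition, $K$ has changed by at most $C_N\eta^\gamma\rho(x)\rho(y)$.
By \eqref{e-rho}, these finite rank operators converge to $V$ in norm as
$\eta\to0$. Hence $\|[b,T]\|_{\rm e}\ls\|b\|_{\cq_N}$ for every $N$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{t-cpt}}

Let $X^*$ be the full Banach dual of $X$, and let $f_Q$ be as in Lemma
\ref{l-test}.

\begin{lem}\label{l-weak}
For each $\varphi\in X^*$,
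$\mu_N(\varphi):=\sup_{Q\in\cq_N}|\varphi(f_Q)|/\|\chi_Q\|_X\to0$ as
$N\to\fz$.
\end{lem}

\begin{proof}
Otherwise there are $c>0$ and $Q_j\in\cq_j$ with
$|\varphi(f_{Q_j})|\ge c\|\chi_{Q_j}\|_X$. Along a subsequence, either the
side-lengths are monotone and change by a factor of at least $4$ at each step,
or the cubes are pairwise disjoint. In both cases the subsequence is $2$-sparse.
For suitable unimodular $\zeta_j$, parts (ii) and (iii) of Lemma \ref{l-basic}
give
$$cm\le\varphi\Big(\sum_{j\le m}\zeta_j\frac{f_{Q_j}}{\|\chi_{Q_j}\|_X}\Big)
\ls\|\varphi\|\sup_R\Big[w(R)^{-\kappa}\sum_{j\le m,\,Q_j\subset R}
w(Q_j)^\kappa\Big]^{1/p}\le\|\varphi\|m^{1/p}.$$
Since $p>1$, this is false for large $m$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $V:X\to Y$ be compact and $\eta>0$. Since $V^*$ is compact, there are
$\varphi_1,\ldots,\varphi_m\in X^*$ such that
$$\Big|\int gVf\Big|\le\eta+\sum_{i=1}^m|\varphi_i(f)|
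\qquad\text{whenever }\|f\|_X\le1\text{ and }\|g\|_{Y'}\le1.$$
Take $\cs\subset\cq_N$ and $a_Q$ as in Proposition \ref{p-sparse}(ii), and
$f_\epsilon$, $g_\epsilon$ as in \eqref{e-rand}. We have
$a_Q\|\chi_Q\|_X\le1$. Choosing phases and using Lemma \ref{l-basic}(ii), we also
have $\sum_\cs a_Q|\varphi(f_Q)|\ls\|\varphi\|$ for $\varphi\in X^*$. Thus
$$\mathbb E|\varphi(f_\epsilon)|^2=\sum_\cs a_Q^2|\varphi(f_Q)|^2
\ls\mu_N(\varphi)\|\varphi\|.$$
Write $[b,T]=([b,T]-V)+V$ in \eqref{e-rand}. Proposition \ref{p-sparse}(ii) then
gives
$$\|b\|_{\cq_N}\ls\|[b,T]-V\|_{X\to Y}+\eta
+\sum_{i=1}^m[\mu_N(\varphi_i)\|\varphi_i\|]^{1/2}.$$
Let $N\to\fz$, using Lemma \ref{l-weak}, and then let $\eta\to0$. Taking the
infimum over $V$ completes the proof of Theorem \ref{t-cpt}.
\end{proof}

\section{Conditions on single cubes}\label{s4}

This section contains the proof of Theorem \ref{t-cube}. Since
$\ch(R)\le w(R)^\kappa$, both definitions of $\Phi$ give
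\begin{equation}\label{e-phi}
\Phi(\chi_R)\ls w(R)^{\frac1q-\frac{1-\kappa}s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-cube}{\rm(i)}]
The first claim is Proposition \ref{p-sparse}(i) with $\cs=\{Q\}$ and
$f=\chi_Q$. If $v=w$, then
$d_b(Q)=o_b(Q)w(Q)^{\frac{1-\kappa}s-\frac{1-\lambda}q}$. When this exponent is
non-negative, we may enlarge $w(Q)$ to $w(R)$ and apply \eqref{e-phi}. If
$\kappa=0$ and $p\le q$, then $d_b(Q)=o_b(Q)v(Q)^{\lambda/q}$ and
$\Phi(\chi_R)\ls1$, so we enlarge $v(Q)$ to $v(R)$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cube}{\rm(ii)}]
For $j\ge2$, let $R_j$ be the unit cube centered at $(10j,0,\ldots,0)$. Divide it
into $j^n$ equal cubes, and replace each by the concentric cube of side-length
$j^{-1/\kappa}$. Call the resulting family $\cp_j$ and its union $U_j$. Then
$|U_j|\to0$ and
$$\sum_{Q\in\cp_j}|Q|^\kappa=1,\qquad
\sum_{Q\in\cp_j,\,Q\subset R}|Q|^\kappa\ls|R|^\kappa\quad\text{for all cubes }R.$$
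For the last estimate, note that $R$ contains boundedly many of the cubes if
$\ell(R)\le1/j$, while otherwise the sum is at most $C\min\{|R|,1\}$.

Let $u:=\sum_j|U_j|^{-1}\chi_{U_j}$ and $v:=(\cm u)^{1/2}$. The averages of $u$
over cubes of side-length at least $1$ are bounded. So $v\in A_1(\rn)$ by the
Coifman-Rochberg theorem, and $v(R_j)\ls1$ by Kolmogorov's inequality. Also,
$v\ge|U_j|^{-1/2}$ on $U_j$. With $\theta:=(1-\kappa)/p$, define
$$b:=v^{-\theta}\sum_j\sum_{Q\in\cp_j}\chi_{\frac12Q}.$$
For every cube $Q$, the $A_1$ condition gives
$\co(b;Q)\le2\av{v^{-\theta}}_Q\ls\av v_Q^{-\theta}$, that is, $o_b(Q)\ls1$. If
$Q\in\cp_j$, then $b$ vanishes on at least half of $Q$, and Jensen's inequality
gives $\co(b;Q)\ge\av b_Q/2\gs\av v_Q^{-\theta}$. The functions
$f_j:=\sum_{\cp_j}|Q|^{-\theta}\chi_Q$ are bounded in $X$ by Lemma
\ref{l-basic}(iii), whereas
$$\|\ca_{\cp_j,b}f_j\|_Y^p\gs v(R_j)^{-\kappa}\sum_{Q\in\cp_j}
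\av v_Q^\kappa|Q|^\kappa\gs|U_j|^{-\kappa/2}\to\fz.$$
By Proposition \ref{p-sparse}(i), $\|b\|_*=\fz$, and Theorem \ref{t-bdd}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cube}{\rm(iii)}]
Let $\alpha_0:=n(1-\kappa)(\frac1p-\frac1s)$ and
$\alpha:=n(\frac{1-\kappa}p-\frac{1-\lambda}q)$. Then
$$d_b(Q)=\co(b;Q)\ell(Q)^{-\alpha_0},\quad o_b(Q)=\co(b;Q)\ell(Q)^{-\alpha},
\quad\max\{\alpha_0,\alpha\}=\max\{\beta,0\}=:\beta_+.$$

Suppose $\beta\ge1$ and $[b,T]$ is bounded. We claim that, for every cube $R$,
\begin{equation}\label{e-small}
\int_R\co(b;Q(x,t))\,dx=O(t^\beta)\quad\text{as }t\to0,
\end{equation}
with $o(t^\beta)$ if $[b,T]$ is compact. If $\beta=\alpha$, this follows from
part (i) and Theorems \ref{t-bdd} and \ref{t-cpt}. If $\beta=\alpha_0$, then
$p<q$, and \eqref{e-basic} gives $\int F\le C_R\Phi(F)$ for $F\ge0$ vanishing
outside $2R$. Apply this to $F_{\{Q\in\cq_N:\,Q\subset2R\}}$, which dominates
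$(2t)^{-\beta}\co(b;Q(x,t))$ on $R$ for small $t$. This proves the claim.

A standard mollification $b_t$ of $b$ satisfies
$|\nabla b_t(x)|\ls t^{-1}\co(b;Q(x,t))$. Hence $b$ is constant whenever the
integral in \eqref{e-small} is $o(t)$ for all $R$. This proves both necessity
statements.

Now let $\beta\le1$ and $b\in C_c^\fz(\rn)$, and allow constants to depend on
$b$. Let $\cq$ be the family of cubes with $\ell(Q)\le\delta$, where
$\delta\le1$. For $Q\in\cq$ inside $R$, we have
$d_b(Q)\ls\min\{\delta,\ell(R)\}^{1-\alpha_0}$, and $d_b(Q)=0$ unless $Q$ lies
in a fixed cube. By \eqref{e-phi},
$|R|^{-\lambda/q}\Phi(\chi_R)\ls\ell(R)^{\alpha_0-\alpha}$. Treating
$\ell(R)\le1$ and $\ell(R)>1$ separately, we get
$\|b\|_\cq\ls\delta^{1-\beta_+}$.

Next let $\cq$ be the family of cubes with $\ell(Q)\ge L$, where $L\ge1$. Then
$\co(b;Q)\ls|Q|^{-1}$, and in Proposition \ref{p-sparse}(ii) we have $a_Q\le1$.
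A sparse family has boundedly many cubes of each dyadic size $\ge1$ meeting the
support of $b$. Hence
$$\|b\|_\cq\ls\sum_{2^k\gs L}2^{-kn+kn(1-\lambda)/q}\ls L^{-n(1-1/q)}.$$
By Proposition \ref{p-sparse}, $\|b\|_\cq$ is subadditive in $\cq$ up to a
constant. Thus $\|b\|_*<\fz$. For large $N$, a cube of $\cq_N$ meeting the
support of $b$ has $\ell(Q)<1/N$ or $\ell(Q)\ge N/2$. So
$\|b\|_{\cq_N}\to0$ if $\beta<1$. This completes the proof of Theorem
\ref{t-cube}.
\end{proof}

\section{An application to Beltrami equations}\label{s5}

We use the Fredholm method of Iwaniec \cite{Iw}; see also \cite{AIS,CC,TYY}. In
those weighted results, injectivity comes from the compact support of the
coefficient. Here it comes from comparing indices on three spaces.

\begin{proof}[Proof of Theorem \ref{t-bel}]
We first embed $X$ into a weighted Lebesgue space. For $0\ne f\in X$, the Rubio
de Francia majorant $h:=\sum_{j\ge0}(2\|\cm\|_{X\to X})^{-j}\cm^j|f|$ satisfies
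$|f|\le h$ and $\|h\|_X\le2\|f\|_X$, and its $A_1$ constant is bounded
independently of $f$. So it satisfies a reverse H\"older inequality with a fixed
exponent $p_0>1$. Doubling weights are reverse doubling. Hence Lemma
\ref{l-basic}(i) gives $\delta\in(0,1)$ such that
\begin{equation}\label{e-decay}
\av{|f|^{p_0}}_{Q(0,2^j)}^{1/p_0}\ls\av h_{Q(0,2^j)}\ls2^{-j\delta}\|f\|_X,
\qquad j\ge0.
\end{equation}
Summing over annuli, we see that $X\subset L^{p_0}_u(\cc)$ continuously, where
$u(z):=(1+|z|)^{\delta-2}\in A_1(\cc)$.

Let $Z$ be any of the spaces $X$, $L^{p_0}_u(\cc)$ and
$L^{p_0}_u(\cc)\cap L^2(\cc)$. The power $\cb^N$ is an isometry on $L^2(\cc)$
with convolution kernel $(-1)^NN\bar z^{N-1}/(\pi z^{N+1})$; see \cite{AIM}. Its
Calder\'on-Zygmund constants are therefore $O(N^2)$. On $L^\fz_c$, such an
operator is dominated pointwise by a sparse operator times a constant that is
linear in these constants \cite{Le}. Lemma \ref{l-basic}(ii) and truncation give
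$\|\cb^N\|_{Z\to Z}\ls N^2$.

Write $b=b_0+b_1$ with $b_0\in C_c^\fz(\cc)$ and
$\|b_1\|_{{\rm BMO}(\cc)}<\varepsilon$. Apply \eqref{e-diag} on $X$,
$L^{p_0}_u(\cc)$ and $L^2(\cc)$. It shows that $[b_0,\cb]$ is compact on $Z$ and
that $\|[b_1,\cb]\|_{Z\to Z}\ls\varepsilon$. The difference
$(b\cb)^N-b^N\cb^N$ is a finite sum of products, each having one factor
$[b,\cb]$ and otherwise only factors $b$ and $\cb$. The essential norm of
$(b\cb)^N$ on $Z$ is thus at most $CN^2k^N+C_N\varepsilon$. Choose $N$, and then
$\varepsilon$, so that this is less than $1$ for all three spaces. For
$\tau\in[0,1]$, the operator
$$(Id-\tau b\cb)\sum_{j<N}(\tau b\cb)^j=Id-\tau^N(b\cb)^N$$
is invertible modulo compact operators, and the two factors on the left commute.
So $Id-\tau b\cb$ is Fredholm on $Z$. By homotopy, $Id-b\cb$ has index $0$ on
each $Z$.

Since $k<1$, this operator is injective on $L^2(\cc)$. It is therefore bijective
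on $L^{p_0}_u(\cc)\cap L^2(\cc)$. Its range in $L^{p_0}_u(\cc)$ is then dense and
closed, so it is onto, and hence injective, on $L^{p_0}_u(\cc)$. Consequently it
is injective on $X$, and hence invertible on $X$.

For $h\in L^{p_0}_u(\cc)$, the density of $C_c^\fz(\cc)$ gives
$\bar\partial\cb h=\partial h$ in the sense of distributions. Take
$h:=(Id-b\cb)^{-1}g$. The form $\cb h\,dz+h\,d\bar z$ is closed, so there is
$f\in W^{1,1}_\loc(\cc)$ with $\partial f=\cb h$ and $\bar\partial f=h$. This
$f$ solves the equation, and $\||Df|\|_X\ls\|h\|_X\le C\|g\|_X$.

Finally, let $f_0$ be the difference of two solutions. The function
$\partial f_0-\cb\bar\partial f_0$ is entire and belongs to $X$. It vanishes, by
\eqref{e-decay} and the mean value property. Thus
$(Id-b\cb)\bar\partial f_0=0$, so $\bar\partial f_0=\partial f_0=0$ and $f_0$ is
constant. This completes the proof of Theorem \ref{t-bel}.
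\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AX} D. R. Adams and J. Xiao, Nonlinear potential analysis on Morrey
spaces and their capacities, Indiana Univ. Math. J. 53 (2004).

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, Elliptic Partial Differential
Equations and Quasiconformal Mappings in the Plane, Princeton University Press,
2009.

\bibitem{AIS} K. Astala, T. Iwaniec and E. Saksman, Beltrami operators in the
plane, Duke Math. J. 107 (2001).

\bibitem{BG} D. Bertsekas and R. Gallager, Data Networks, 2nd ed., Prentice
Hall, 1992.

\bibitem{Bl} S. Bloom, A commutator theorem and weighted BMO, Trans. Amer. Math.
Soc. 292 (1985).

\bibitem{CDW} Y. Chen, Y. Ding and X. Wang, Compactness of commutators for
singular integrals on Morrey spaces, Canad. J. Math. 64 (2012).

\bibitem{CC} A. Clop and V. Cruz, Weighted estimates for Beltrami equations,
Ann. Acad. Sci. Fenn. Math. 38 (2013).

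\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, Factorization theorems
for Hardy spaces in several variables, Ann. of Math. (2) 103 (1976).

\bibitem{CF} A. C\'ordoba and R. Fefferman, A geometric proof of the strong
maximal theorem, Ann. of Math. (2) 102 (1975).

\bibitem{DR} G. Di Fazio and M. A. Ragusa, Commutators and Morrey spaces, Boll.
Un. Mat. Ital. A (7) 5 (1991).

\bibitem{HLS} T. S. H\"anninen, E. Lorist and J. Sinko, Weighted
$L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting,
arXiv:2303.14855.

\bibitem{HO} T. S. H\"anninen and T. Oikari, Compactness of operators via
weak-integral representations, arXiv:2612.08647.

\bibitem{HLW} I. Holmes, M. T. Lacey and B. D. Wick, Commutators in the
two-weight setting, Math. Ann. 367 (2017).

\bibitem{Hy} T. Hyt\"onen, The $L^p$-to-$L^q$ boundedness of commutators with
applications to the Jacobian operator, J. Math. Pures Appl. 156 (2021).

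\bibitem{HLTY} T. Hyt\"onen, K. Li, J. Tao and D. Yang, The $L^p$-to-$L^q$
compactness of commutators with $p>q$, arXiv:2208.10016.

\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, Fractional Bloom boundedness
and compactness of commutators, arXiv:2207.01385.

\bibitem{Iw} T. Iwaniec, $L^p$-theory of quasiregular mappings, in:
Quasiconformal Space Mappings, Lecture Notes in Math. 1508, Springer, 1992.

\bibitem{Ja} S. Janson, Mean oscillation and commutators of singular integral
operators, Ark. Mat. 16 (1978).

\bibitem{KS} Y. Komori and S. Shirai, Weighted Morrey spaces and a singular
integral operator, Math. Nachr. 282 (2009).

\bibitem{LL} M. Lacey and J. Li, Compactness of commutator of Riesz transforms
in the two weight setting, arXiv:2010.15451.

\bibitem{Le} A. K. Lerner, On pointwise estimates involving sparse operators,
New York J. Math. 22 (2016).

\bibitem{LN} A. K. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics,
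Expo. Math. 37 (2019).

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, On pointwise and
weighted estimates for commutators of Calder\'on-Zygmund operators, Adv. Math.
319 (2017).

\bibitem{LLSW} J. Li, C.-W. Liang, C.-Y. Shen and B. D. Wick, Commutators with
two matrix weights, arXiv:2609.17054.

\bibitem{LoN} E. Lorist and Z. Nieraeth, Extrapolation of compactness on Banach
function spaces, arXiv:2306.11449.

\bibitem{Ma} J. J. Mar\'in, The bounded approximation property in Banach
function lattices, interpolation of the essential norm, and applications,
arXiv:2611.14807.

\bibitem{Ni} Z. Nieraeth, The Muckenhoupt condition, arXiv:2405.20907.

\bibitem{OV} J. Orobitg and J. Verdera, Choquet integrals, Hausdorff content and
the Hardy-Littlewood maximal operator, Bull. London Math. Soc. 30 (1998).

\bibitem{Ru} D. V. Rutsky, $A_1$-regularity and boundedness of Riesz transforms
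in Banach lattices of measurable functions, J. Math. Sci. 229 (2018).

\bibitem{Sh} S. Shirai, Necessary and sufficient conditions for boundedness of
commutators of fractional integral operators on classical Morrey spaces,
Hokkaido Math. J. 35 (2006).

\bibitem{TYY} J. Tao, Da. Yang and Do. Yang, Beurling-Ahlfors commutators on
weighted Morrey spaces and applications to Beltrami equations, Potential Anal.
53 (2020); arXiv:1908.08626.

\bibitem{TYYZ} J. Tao, D. Yang, W. Yuan and Y. Zhang, Compactness
characterizations of commutators on ball Banach function spaces,
arXiv:2101.07407.

\bibitem{Uc} A. Uchiyama, On the compactness of operators of Hankel type,
T\^ohoku Math. J. (2) 30 (1978).

\bibitem{Wa} H. Wang, Some estimates for commutators of Calder\'on-Zygmund
operators on weighted Morrey spaces, arXiv:1010.2637.

\end{thebibliography}

\end{document}
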